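# A short proof that the nilpotent variety of $W(1;n)_p$ is irreducible

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Chen's theorem that the nilpotent variety of the minimal $p$-envelope of the Zassenhaus algebra is the closure of $G.(\partial+k\partial^p+\dots+k\partial^{p^{n-1}})$, and hence is irreducible. The normal-form calculations of the original proof are replaced by the solution of one linear equation, $Dy=1$. The method also proves Premet's irreducibility conjecture for the minimal $p$-envelopes of all Witt algebras $W(m;\underline n)$ in every positive characteristic, and gives a short proof of Chen's theorem on semidirect products.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p>0$, let $n\ge1$, and put $q=p^n$. The divided power algebra $\mathcal O=\mathcal O(1;n)$ has basis $x^{(t)}$, $0\le t<q$, with $x^{(s)}x^{(t)}=\binom{s+t}{s}x^{(s+t)}$. Symbols with exponents out of range are zero, and $x=x^{(1)}$. Let $\partial$ be the derivation $x^{(t)}\mapsto x^{(t-1)}$. Let $\varepsilon:\mathcal O\to k$ take the constant term, and put $\mathfrak m=\ker\varepsilon$.

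The Zassenhaus algebra is $\mathfrak L=W(1;n)=\mathcal O\partial$, with standard subalgebra $\mathfrak L_{(0)}=\mathfrak m\partial$. Its minimal $p$-envelope is
$$\mathfrak g=W(1;n)_p=\mathcal O\partial\oplus k\partial^p\oplus\dots\oplus k\partial^{p^{n-1}}\subseteq\operatorname{Der}\mathcal O,$$
with the $p$-th power of operators as $p$-map [S, §7.2]. We write $\mathcal N(\mathfrak h)$ for the variety of nilpotent elements of $\mathfrak h$, and put
$$\mathcal N=\mathcal N(\mathfrak g),\qquad \mathcal N_{\rm reg}=\{D\in\mathcal N: D^{p^{n-1}}\notin\mathfrak L_{(0)}\},\qquad G=\operatorname{Aut}\mathfrak L .$$

**Theorem A** (Chen [C1, Theorem 1.1], [C2, Chapter 4]). *Let $p>3$ and $n\geq 2$. Then*
$$\mathcal N_{\rm reg}=G.(\partial+k\partial^p+\dots+k\partial^{p^{n-1}}),$$
*and $\mathcal N$ is the Zariski closure of this set. In particular, $\mathcal N$ is irreducible.*

### Previous work

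Premet [P1] conjectured that the nilpotent variety of every finite-dimensional restricted Lie algebra is irreducible. He proved this for $W(m;\underline1)$ with $p>2$ [P2]. It is also known for Lie algebras of connected algebraic groups and for the restricted algebras of types $S$ and $H$; see the survey in [C2, §1.5].

To my knowledge, Chen's is the only proof of Theorem A in the literature. It uses Premet's general equidimensionality theorem and normal-form results of Tyurin and of Yao and Shu. It continues with a long case analysis of iterated $p$-th powers and a tangent space computation. Finally, it studies the eigenspaces of an automorphism of order $q-1$ in a second presentation of $\mathfrak L$.

### What is new

Section 2 is a complete proof of Theorem A that needs none of these ingredients. It studies the linear forms $\varepsilon,\varepsilon D,\varepsilon D^2,\dots$ on $\mathcal O$. For $D\in\mathcal N_{\rm reg}$ they form a basis of $\mathcal O^*$, and one vector of the dual basis is a coordinate in which $D$ has the required form.

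I keep Premet's idea [P2] of intersecting components with an $(n+1)$-dimensional subspace. The subspace is modelled on Chen's, but the property needed now follows by following a single lowest-degree term.

Sections 3 and 4, which are not needed for Theorem A, give two further applications.

**Theorem B.** *For every $p>0$ and all $m$ and $\underline n$, the nilpotent variety of the minimal $p$-envelope $W(m;\underline n)_p$ is irreducible.*

This class was left open in [C1, §1] and [C2, Chapter 4], and I know of no earlier proof.

**Theorem C.** *Let $S$ be a finite-dimensional restricted Lie algebra, $A$ a finite-dimensional commutative local $k$-algebra, and $\mathcal D\subseteq\operatorname{Der}A$ a restricted subalgebra. If $\mathcal N(S)$ and $\mathcal N(\mathcal D)$ are irreducible, then so is $\mathcal N\big((S\otimes A)\rtimes\mathcal D\big)$.*

Chen [C2, Chapter 3] proved this when $p>2$, $S$ is simple with only inner derivations, $A=\mathcal O(m;\underline1)$, and $\mathcal D$ is transitive.

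### Standard facts used

Apart from elementary dimension theory, the proof of Theorem A uses three classical facts.

* **Jacobson's formula.** In a restricted Lie algebra $\mathfrak h$, one has $(u+v)^{[p]}\equiv u^{[p]}+v^{[p]}$ modulo $[\mathfrak h,\mathfrak h]$.
* **Hochschild's formula.** For an element $f$ and a derivation $E$ of a commutative $k$-algebra, $(fE)^p=f^pE^p+(fE)^{p-1}(f)\,E$.
* **The description of $G$** (Ree [R, Theorem 12.8], Wilson [W, Theorem 2]). For $p>3$, the group $G$ is identified with a connected algebraic group of automorphisms of $\mathcal O$, acting on $\mathfrak L$ and $\mathfrak g$ by conjugation. The elements $\Phi(x)$, $\Phi\in G$, are exactly the $y\in\mathfrak m$ in which $x$ has nonzero coefficient and $x^{(p)},\dots,x^{(p^{n-1})}$ have coefficient zero.

The hypothesis $p>3$ is needed only for the statements that mention $G$.

## 2. Proof of Theorem A

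A *$p$-polynomial* is a linear combination of $T,T^p,T^{p^2},\dots$. The first lemma adapts the familiar proof that subgroup schemes of the additive group are defined by $p$-polynomials.

**Lemma 1.** *Let $D$ be a derivation of a finite-dimensional $k$-algebra $A$, and let $\varepsilon:A\to k$ be a unital algebra homomorphism. The monic polynomial $P=P_D$ of least degree with $\varepsilon P(D)=0$ is a $p$-polynomial.*

*Proof.* Let $d=\deg P\ge1$. By minimality, the forms $\varepsilon D^i$ with $0\le i<d$ are linearly independent. Write
$$P(T_1+T_2)-P(T_1)-P(T_2)=\sum_{0\le i,j<d}c_{ij}T_1^iT_2^j .$$
The Leibniz rule and $\varepsilon P(D)=0$ give, for all $f,g\in A$,
$$0=\varepsilon P(D)(fg)=\sum_{0\le i,j<d}c_{ij}\,\varepsilon(D^if)\,\varepsilon(D^jg).$$
Hence all $c_{ij}$ vanish. So $P$ is additive, that is, a $p$-polynomial. ∎

Call $D\in\operatorname{Der}\mathcal O$ *cyclic* if $\varepsilon,\varepsilon D,\dots,\varepsilon D^{q-1}$ is a basis of $\mathcal O^*$, or equivalently if $\deg P_D=q$. This is an open condition, and $\partial$ satisfies it.

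**Corollary 2.**

(a) *$\mathcal N_{\rm reg}$ is the set of cyclic elements of $\mathcal N$.*

(b) *For any linear subspace $\mathfrak h\subseteq\operatorname{Der}\mathcal O$, every irreducible component of $\mathcal N(\mathfrak h)$ has codimension at most $n$ in $\mathfrak h$.*

*Proof.* (a) If $D\in\mathcal N$, then $D^q=0$ because $\dim\mathcal O=q$. By Lemma 1, $P_D=T^{p^j}$ for some $j\le n$. So $D$ is cyclic exactly when $\varepsilon D^{p^{n-1}}\neq0$, that is, when $D^{p^{n-1}}\notin\mathfrak L_{(0)}$.

(b) If $D$ is cyclic, its characteristic polynomial is $P_D$, which is a $p$-polynomial. Cyclic elements are dense in $\operatorname{Der}\mathcal O$, so every derivation has characteristic polynomial of the form $T^q+\sum_{i=0}^{n-1}\psi_i(D)T^{p^i}$. (This recovers a fact from [P2].) Thus $\mathcal N(\mathfrak h)$ is defined by the $n$ polynomial equations $\psi_i=0$. ∎

Write each $D\in\mathfrak g$ as
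$$D=\sum_{i=0}^{n-1}a_i(D)\,\partial^{p^i}+f\partial,\qquad a_i(D)\in k,\quad f\in\mathfrak m .$$
Then $\varepsilon D=\sum_i a_i(D)\,\varepsilon\partial^{p^i}$, and in particular $a_0(D)=\varepsilon(Dx)$.

**Lemma 3.** *If $D\in\mathcal N$ and $0\le j<n$, then $a_j(D^{p^j})=a_0(D)^{p^j}$, and $a_i(D^{p^j})=0$ for $i<j$.*

*Proof.* We have $[\mathfrak g,\mathfrak g]\subseteq\mathcal O\partial$. For $f\in\mathfrak m$ we have $f^p=0$, so $(f\partial)^p\in\mathcal O\partial$ by Hochschild's formula. Jacobson's formula, read modulo $\mathcal O\partial$, therefore gives
$$a_{i+1}(E^p)=a_i(E)^p\qquad(E\in\mathfrak g,\ 0\le i<n-1).\tag{1}$$
Iterating (1) gives the first claim. For $i<j$ it also gives
$$a_i(D^{p^j})^{p^{n-1-i}}=a_{n-1}\big(D^{p^{\,n-1+j-i}}\big)=0,$$
since $D^{p^n}=0$. ∎

Put $X=\partial+k\partial^p+\dots+k\partial^{p^{n-1}}$. Note that $X=\{D\in\mathfrak g: Dx=1\}$.

**Proposition 4.** $\mathcal N_{\rm reg}=\{D\in\mathcal N: a_0(D)\neq0\}=G.X$.

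*Proof.* The first equality is Lemma 3 with $j=n-1$. Every $D\in X$ satisfies $D^{p^{n-1}}=\partial^{p^{n-1}}$ and so lies in $\mathcal N_{\rm reg}$. Automorphisms of $\mathcal O$ fix $\varepsilon$, so $G.X\subseteq\mathcal N_{\rm reg}$.

Conversely, let $D\in\mathcal N_{\rm reg}$. Since $D$ is cyclic, there is $y\in\mathcal O$ with
$$\varepsilon(Dy)=1,\qquad \varepsilon(D^ty)=0\quad(0\le t<q,\ t\ne1).$$
As $D^q=0$, every form $\varepsilon D^t$ vanishes on $Dy-1$. Hence $Dy=1$.

By Lemma 3, the forms $\varepsilon D^p,\dots,\varepsilon D^{p^{n-1}}$ are obtained from $\varepsilon\partial^p,\dots,\varepsilon\partial^{p^{n-1}}$ by an invertible triangular matrix. The former vanish on $y$, so the latter do too. Thus $y\in\mathfrak m$ has no terms in $x^{(p)},\dots,x^{(p^{n-1})}$. Its coefficient of $x$ is nonzero, because $1=\varepsilon(Dy)=a_0(D)\,\varepsilon(\partial y)$.

Therefore $y=\Phi(x)$ for some $\Phi\in G$. The element $\Phi^{-1}D\Phi$ of $\mathfrak g$ sends $x$ to $1$, so it lies in $X$. ∎

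Let $V$ be the $n$-dimensional subspace of $\ker a_0\subset\mathfrak g$ with basis
$$x\partial,\qquad e_i=\partial^{p^i}+x^{(q-p^i)}\partial\quad(1\le i<n).$$

**Lemma 5.** $V\cap\mathcal N=\{0\}$.

*Proof.* Suppose $0\ne D\in V\cap\mathcal N$. Since $x\partial$ fixes $x$, it is not nilpotent. So $D=\mu x\partial+\sum_{i=1}^s\lambda_ie_i$ with $1\le s<n$ and $\lambda_s\ne0$.

Give $x^{(t)}$ degree $t$, and consider the operator $E=D-\mu\cdot\mathrm{id}$. It is the sum of $\lambda_s\partial^{p^s}$ and homogeneous operators of degree greater than $-p^s$. Moreover $Ex=\sum_{i=1}^s\lambda_ix^{(q-p^i)}$. Put $r=p^{n-s}$. By induction on $t$,
$$E^tx=\lambda_s^t\,x^{(q-tp^s)}+\text{terms of higher degree}\qquad(1\le t\le r).$$
Since $E^r=D^r-\mu^r\cdot\mathrm{id}$, we obtain $a_0(D^r)=\varepsilon(E^rx)=\lambda_s^r\ne0$. This contradicts Lemma 3 with $i=0$ and $j=n-s$. ∎

**Proposition 6.** *Let $\mathfrak h$ be a linear subspace with $\mathfrak g\subseteq\mathfrak h\subseteq\operatorname{Der}\mathcal O$. Then the cyclic elements of $\mathcal N(\mathfrak h)$ are dense in $\mathcal N(\mathfrak h)$.*

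*Proof.* Let $Z$ be an irreducible component of $\mathcal N(\mathfrak h)$. It is a closed cone, of codimension at most $n$ by Corollary 2(b). By the affine dimension theorem, it contains a nonzero element $D$ of the $(n+1)$-dimensional space $k\partial\oplus V$. Lemma 5 gives $D\notin V$, so $a_0(D)\ne0$. By Proposition 4 and Corollary 2(a), $D$ is cyclic. The cyclic elements of $Z$ thus form a nonempty open subset of $Z$. ∎

**Proof of Theorem A.** Proposition 4 gives $\mathcal N_{\rm reg}=G.X$. This set is dense in $\mathcal N$ by Corollary 2(a) and Proposition 6 with $\mathfrak h=\mathfrak g$. It is the image of the irreducible variety $G\times X$, so $\mathcal N$ is irreducible. ∎

## 3. All Witt algebras: proof of Theorem B

Here $p$ is arbitrary, and no automorphism group is used.

Let $\underline n=(n_1,\dots,n_m)$, $n=\sum n_i$ and $q=p^n$. The algebra $\mathcal O(m;\underline n)=\bigotimes_i\mathcal O(1;n_i)$ has generators $x_i^{(r)}$ and partial derivatives $\partial_i$. The Witt algebra is $W=\bigoplus_i\mathcal O(m;\underline n)\partial_i$. Its minimal $p$-envelope $\mathfrak w$ consists of the derivations
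$$D=\sum_{i=1}^m\Big(f_i\partial_i+\sum_{j=0}^{n_i-1}a_{ij}(D)\,\partial_i^{p^j}\Big),$$
where $a_{ij}(D)\in k$ and each $f_i$ has zero constant term. Thus $\dim\mathfrak w=m(q-1)+n$.

**Step 1: cyclic elements are dense.** Put $q_i=p^{n_1+\dots+n_{i-1}}$. By Lucas's congruence for binomial coefficients,
$$x_1^{(r_1)}\cdots x_m^{(r_m)}\longmapsto x^{(r_1q_1+\dots+r_mq_m)}$$
is an algebra isomorphism $\mathcal O(m;\underline n)\to\mathcal O$. We use it to identify the two algebras. Then $\partial=\sum_ix^{(q_i-1)}\partial_i$, since both sides send $x_i^{(r)}=x^{(rq_i)}$ to $x^{(rq_i-1)}$. Hence $\mathcal O\partial\subseteq W$, and so $\mathfrak g\subseteq\mathfrak w$.

By Proposition 6, the set $U$ of cyclic elements of $\mathcal N(\mathfrak w)$ is open and dense. By Corollary 2(b), each component of $\mathcal N(\mathfrak w)$ has dimension at least $m(q-1)$.

**Step 2: $U$ injects into $k^{m(q-1)}$.** The proof of (1), read modulo $W$, gives $a_{i,j+1}(E^p)=a_{ij}(E)^p$ for $E\in\mathfrak w$ and $0\le j<n_i-1$. For nilpotent $D$ we have $D^{p^n}=0$, and as in Lemma 3 it follows that
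$$\varepsilon(D^{p^l}x_i)=a_{i0}(D^{p^l})=0\qquad(n-n_i<l<n).\tag{2}$$

Define a morphism $\theta:U\to k^{m(q-1)}$ by listing the following $q-1$ numbers for each $i$:

* the values $\varepsilon(D^tx_i)$ for $0<t<q$, omitting the $n_i-1$ values that vanish by (2);
* the $n_i-1$ coefficients $a_{ij}(D)$ with $0<j<n_i$.

We show that $\theta$ is injective. For $D\in U$, consider the usual Taylor map
$$\tau:\mathcal O\to\mathcal O,\qquad \tau(f)=\sum_{t=0}^{q-1}\varepsilon(D^tf)\,x^{(t)} .$$
It is an algebra homomorphism by the Leibniz rule, and it is bijective because $D$ is cyclic. Since $D^q=0$, we have $\tau D=\partial\tau$. It therefore suffices to recover $\tau$ from $\theta(D)$.

Fix $i$ and put $u_r=\tau(x_i^{(r)})$. Then $u_0=1$, and $u_1$ is determined by $\theta(D)$ and (2). For $2\le r<p^{n_i}$ we have
$$Dx_i^{(r)}=(Dx_i)\,x_i^{(r-1)}+\sum_{j\ge1}a_{ij}(D)\,x_i^{(r-p^j)} .$$
Applying $\tau$ gives
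$$\partial u_r=(\partial u_1)\,u_{r-1}+\sum_{j\ge1}a_{ij}(D)\,u_{r-p^j}.$$
Since $u_r\in\mathfrak m$ and $\partial$ is injective on $\mathfrak m$, this determines every $u_r$ by induction. The $x_i^{(r)}$ generate $\mathcal O$, so $\tau$ is determined.

**Step 3: conclusion.** For a component $Z$ of $\mathcal N(\mathfrak w)$, let $Z^\circ$ be the set of points of $Z\cap U$ that lie on no other component. It is open and dense in $Z$, so it has dimension at least $m(q-1)$. As $\theta$ is injective, the constructible set $\theta(Z^\circ)$ has the same dimension, and hence contains a nonempty open subset of $k^{m(q-1)}$. Distinct components would give disjoint such subsets, which is impossible. So there is only one component. ∎

## 4. Semidirect products: proof of Theorem C

This section uses one further result, Premet's equidimensionality theorem [P1], [P3, Theorem 4.2]: *all irreducible components of the nilpotent variety of a finite-dimensional restricted Lie algebra have the same dimension.*

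Let $\mathcal L=(S\otimes A)\rtimes\mathcal D$, where $(s\otimes f)^{[p]}=s^{[p]}\otimes f^p$. Following Chen, we study the projection $\pi:\mathcal N(\mathcal L)\to\mathcal N(\mathcal D)$. Lemma 1 lets us compute its fibres directly.

Let $\varepsilon:A\to k$ be the residue map, and write $\varepsilon$ also for the induced restricted homomorphism $S\otimes A\to S$. Fix $d\in\mathcal N(\mathcal D)$. By Lemma 1, $P_d=T^r$ for some $r=p^j$. Thus $\varepsilon d^r=0$, and the forms $\varepsilon,\varepsilon d,\dots,\varepsilon d^{r-1}$ on $A$ are linearly independent.

For $w\in S\otimes A$ we have
$$(d+w)^{[p]^j}=d^r+d^{r-1}w+F_j(w,dw,\dots,d^{r-2}w),\tag{3}$$
where $F_j$ is a fixed expression built from linear combinations, brackets and $p$-th powers, and $F_0=0$. For $j=1$ this is Jacobson's formula in its full form: the term linear in $w$ is $d^{p-1}w$, and every other commutator contains $d$ at most $p-2$ times. The general case follows by induction, applying the case $j=1$ to the right side of (3) with $d^r$ in place of $d$. Indeed, $d(v^{[p]})=(\operatorname{ad}v)^{p-1}(dv)$, so each application of $d$ raises the highest derivative of $w$ that occurs by at most one.

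Let $\mathcal D_0=\{e\in\mathcal D:\varepsilon e=0\}$, which contains $d^r$. The map
$$(S\otimes A)\rtimes\mathcal D_0\to S\times\mathcal D_0,\qquad v+e\mapsto(\varepsilon v,e),$$
is a restricted homomorphism. Its kernel consists of nilpotent elements, because the maximal ideal of $A$ is nilpotent. Put $s_t=\varepsilon(d^tw)\in S$. By (3), $d+w$ is nilpotent if and only if
$$s_{r-1}+F_j(s_0,\dots,s_{r-2})\in\mathcal N(S).$$
By linear independence, $s_0,\dots,s_{r-1}$ are the first $r$ components of a linear isomorphism $S\otimes A\to S^{\dim A}$. A triangular change of variables now gives
$$\pi^{-1}(d)\cong\mathcal N(S)\times S^{\dim A-1}.$$

So $\pi$ is surjective, and its fibres are irreducible of one dimension $c$. We finish with the standard argument also used in [C2]. By equidimensionality, every component $Z$ of $\mathcal N(\mathcal L)$ has dimension $\dim\mathcal N(\mathcal D)+c$. Hence $Z$ dominates $\mathcal N(\mathcal D)$. Each nonempty fibre of $\pi|_Z$ has dimension at least $c$, so it is a whole fibre of $\pi$. Thus $Z\supseteq\pi^{-1}(\Omega)$ for some nonempty open $\Omega\subseteq\mathcal N(\mathcal D)$. Every component meets $\pi^{-1}(\Omega)$ in a dense subset, and therefore equals $Z$. ∎
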